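\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\common}{\mathcal M}
\newcommand{\exc}{\mathcal E}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\title[Common invariant measures in dependent bases]{Common invariant measures for beta-transformations:\\ dependent bases and Galois conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A05; Secondary 11K55, 11R06, 37E05, 37A44}
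\keywords{beta-transformation, common invariant measure, multiplicative dependence, Galois conjugate, entropy}

\begin{document}
\begin{abstract}
We show that measure rigidity for beta-transformations does not require multiplicative independence. Let $\theta>1$ be irrational and let $m<n$ be coprime. Outside an explicit countable family of pairs, every singular measure invariant in both bases $\theta^m$ and $\theta^n$ is carried by the common fixed points. The family contains no pair $(\beta,\beta^n)$, and we determine the common invariant probabilities of $\beta$ and $\beta^n$ for every real $\beta>1$ and every $n\ge2$. For three or more bases there is no exception: if one base is irrational, every common invariant probability is carried by the common fixed points. These results assume nothing about entropy, ergodicity or Diophantine approximation.
\end{abstract}
\maketitle

\section{Introduction}

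Each real $b>1$ defines a \textbf{beta-transformation} $T_b(x)\coloneqq bx-\lfloor bx\rfloor$ of $X\coloneqq[0,1)$. It preserves exactly one probability that is absolutely continuous with respect to Lebesgue measure $\lambda$, the \textbf{R\'enyi--Parry measure} $\nu_b$ \cite{Parry,Renyi}. For a set $B$ of bases, write $\common(B)$ for the Borel probabilities invariant under every $T_b$ with $b\in B$, and write
$$
\Fix(B)\coloneqq\{x\in X:(b-1)x\in\mathbb Z\text{ for all }b\in B\}
$$
for the finite set of \textbf{common fixed points}. For two bases $\beta<\gamma$ put
\begin{equation}\label{eq:a}
a\coloneqq\frac{\gamma-1}{\beta-1}>1.
\end{equation}
If $a$ is irrational, then $\Fix(\beta,\gamma)=\{0\}$. If $a$ is rational with denominator $q$ in lowest terms, the pair is called \textbf{resonant}, and $\Fix(\beta,\gamma)$ consists of the multiples of $q/(\beta-1)$ in $X$.

For integer bases, rigidity is expected only when the bases are multiplicatively independent. Indeed, $T_{b^2}$ is then the second iterate of $T_b$ and imposes no new condition. Zhao \cite{Zhao} observed that an irrational base and its square behave differently: their only common singular invariant probability is $\delta_0$. He also showed that this statement fails for every higher power, because nonzero common fixed points can occur. We prove that for all powers these fixed points are the only obstruction, and that the same is true for nearly all multiplicatively dependent pairs.

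\subsection{Main results}

Two distinct multiplicatively dependent bases can be written uniquely as
\begin{equation}\label{eq:dependent}
\beta=\theta^m,\qquad\gamma=\theta^n,\qquad\theta>1,\qquad 1\le m<n,\qquad\gcd(m,n)=1.
\end{equation}
Suppose that $\theta$ is irrational. We call the pair \textbf{exceptional} if $\theta$ is algebraic, all its other conjugates lie in the open unit disc, and each conjugate $z$ of largest modulus among these satisfies
\begin{equation}\label{eq:exceptional}
\frac{z^n-1}{z^m-1}=\frac{\theta^n-1}{\theta^m-1}.
\end{equation}
This never happens when $m=1$, and for a given $\theta$ it happens for only finitely many $(m,n)$; see Lemma~\ref{lem:few}.

\begin{theorem}\label{thm:dependent}
Let $\beta,\gamma$ be as in \eqref{eq:dependent} with $\theta$ irrational, and suppose that the pair is not exceptional. Then every finite Borel measure $\mu\perp\lambda$ invariant under $T_\beta$ and $T_\gamma$ is carried by $\Fix(\beta,\gamma)$.
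\end{theorem}

The absolutely continuous part is governed by the set $\exc$ of numbers $b>1$ with $b^2=ub+v$ for some integers $u\ge v\ge1$. Brown and Yin \cite[Theorem~1]{BY} and Huang and Wang \cite[Theorem~1.1]{HW} state that, for nonintegers $\beta<\gamma$,
\begin{equation}\label{eq:classical}
\nu_\beta=\nu_\gamma\quad\Longleftrightarrow\quad\gamma=\beta+1\ \text{ and }\ \beta\in\exc.
\end{equation}

\begin{corollary}\label{cor:classification}
Under the hypotheses of Theorem~\ref{thm:dependent}, $\common(\beta,\gamma)$ is the convex hull of the point masses at $\Fix(\beta,\gamma)$, together with $\nu_\beta$ when $\gamma=\beta+1$ and $\beta\in\exc$.
\end{corollary}

For a base and one of its powers the answer is complete. Let $\varphi\coloneqq(1+\sqrt5)/2$, and let $d_k(x)\coloneqq\lfloor\beta T_\beta^{k-1}x\rfloor$ denote the digits of $x$ in base $\beta$.

\begin{theorem}\label{thm:powers}
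Let $\beta>1$ and let $n\ge2$ be an integer.
\begin{enumerate}
\item If $\beta$ is irrational and $(\beta,n)\ne(\varphi,2)$, then $\common(\beta,\beta^n)$ consists of the probabilities on $\Fix(\beta,\beta^n)$. The set $\common(\varphi,\varphi^2)$ is the segment joining $\delta_0$ and $\nu_\varphi$.
\item If $\beta$ is rational, then $\common(\beta,\beta^n)$ consists of the $T_\beta$-invariant probabilities carried by
$$
Y_{\beta,n}\coloneqq\Bigl\{x\in X:\sum_{i=1}^n d_{k+i}(x)\beta^{n-i}\in\mathbb Z\text{ for all }k\ge0\Bigr\}.
$$
\end{enumerate}
\end{theorem}

For example, $Y_{7/2,2}$ is the Cantor set of points with digits in $\{0,2\}$. Irrationality is therefore needed in Theorem~\ref{thm:dependent}, even for noninteger bases.

A third base removes both the exceptional family and the R\'enyi--Parry measure.

\begin{theorem}\label{thm:three}
Let $B\subset(1,\infty)$ have at least three elements, one of them irrational. Then $\common(B)$ consists of the probabilities on $\Fix(B)$.
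\end{theorem}

The proof of Theorem~\ref{thm:three} shows that the conclusions of Theorem~\ref{thm:dependent} and Corollary~\ref{cor:classification} also hold for independent bases that are not both rational. It also shows that measures of zero entropy are carried by fixed points even for exceptional pairs. In particular, we answer the question in \cite[Section~5.2]{Zhao} on resonant pairs with an irrational base, for every pair that is not exceptional. We do not classify the measures of positive entropy for exceptional pairs.

\subsection{Previous work and proof strategy}

The subject begins with Furstenberg's work on integer bases \cite{Furstenberg} and with the positive-entropy theorems of Rudolph \cite{Rudolph} and Johnson \cite{Johnson}. Bertrand-Mathis \cite{BM} considered noninteger bases under Bernoulli-type assumptions. Hochman and Shmerkin \cite[Corollary~1.11]{HS} treated independent bases, one of them Pisot, when all ergodic components have positive entropy. Those theorems of Rudolph, Johnson, Hochman and Shmerkin use independence in an essential way. The closest earlier work is \cite{Zhao}, which handles nonresonant rational affine relations and squares. There the discrepancy between two compositions lies in a cyclic group of rotations, and a first moment detects it. We keep both of these ideas, but the group of discrepancies now has higher rank.

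Our replacement for independence is a Galois conjugate of the bases. Two compositions with the same slope send a point to two points whose difference lies in the field $\mathbb Q(\beta,\gamma)$, so the difference can be measured in another embedding. The argument depends on the modulus of the conjugate.

If the conjugate is expanding, the images of one point either have linear entropy or are controlled by a bounded conjugate coordinate. Singularity excludes the first possibility, and a convexity argument turns the second into fixed points. If the conjugate has modulus one, a choice of compositions adapted to its argument produces logarithmic entropy, and singularity excludes this too. If all conjugates contract, the discrepancy defines a stationary chain with a drift. Renormalizing the chain gives a linear flow on a torus, which is again incompatible with singularity. Equation \eqref{eq:exceptional} is the case where the relevant drift vanishes.

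Several ingredients have earlier sources. That images at nearby points should force smoothness is the principle behind Hochman's work \cite{HochmanGeom,HochmanInv}; our Proposition~\ref{prop:pairs} is an elementary form of it. A related use of Fisher information for integer bases appears in \cite{Heat}. Measuring entropy by two-point submeasures is due to Varj\'u \cite{Varju}. Combining this with a sumset bound to avoid separation hypotheses is the method of \cite[Section~3]{OpenAI}. Conjugate coordinates go back to Rauzy and Thurston \cite{Rauzy,Thurston}, and the drift is an analogue of the Sah--Arnoux--Fathi invariant \cite{Arnoux}.

Section~\ref{sec:prelim} fixes notation and proves an entropy lemma. Section~\ref{sec:pairs} contains the main estimate for singular measures. Sections~\ref{sec:expanding} and~\ref{sec:nonexpanding} treat the three kinds of conjugate, and Section~\ref{sec:proofs} assembles the theorems. Section~\ref{sec:scope} discusses the exceptional pairs.

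\section{Preliminaries}\label{sec:prelim}

Fix bases $1<\beta<\gamma$, dependent or not, and put
$$
T\coloneqq T_\beta,\quad S\coloneqq T_\gamma,\quad d(x)\coloneqq\lfloor\beta x\rfloor,\quad e(x)\coloneqq\lfloor\gamma x\rfloor,\quad\K\coloneqq\mathbb Q(\beta,\gamma).
$$
A \textbf{word} is a finite composition $F$ of copies of $T$ and $S$. We write $F'$ for its slope, so that
$$
Fx=F'x-D_F(x),\qquad D_{G\circ F}=G'D_F+D_G\circ F.
$$
The function $D_F$ takes finitely many values, all in $\mathbb Z[\beta,\gamma]$. A \textbf{conjugation} is a field embedding $\sigma:\K\to\mathbb C$ other than the inclusion. The letters $c$ and $C$ denote positive constants that may change from line to line.

A word maps null sets to null sets and pulls null sets back to null sets. The two parts of the Lebesgue decomposition of a common invariant measure are therefore invariant \cite[Lemma~2.1]{Zhao}. An atom at the fixed point $0$ can also be removed. If $\mu$ is a common invariant probability and $M\coloneqq\int x\dd\mu$, then
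\begin{equation}\label{eq:means}
\int d\dd\mu=(\beta-1)M,\qquad\int e\dd\mu=(\gamma-1)M.
\end{equation}

Let $\mathcal D_k$ be the partition into dyadic intervals of length $2^{-k}$.

\begin{lemma}\label{lem:left}
\begin{enumerate}
\item If $F$ is a word and $0\le F't\le Fx$, then $x-t\in X$ and $F(x-t)=Fx-F't$.
\item If $\mu$ is a $T_b$-invariant probability, then $h_\mu(T_b)/\log b=\lim_k H(\mu,\mathcal D_k)/(k\log2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F=T_b$, the hypothesis of (1) says that $b(x-t)\ge\lfloor bx\rfloor$, which gives the claim. The general case follows by induction, because $T_by\le by$.

For (2), the intervals on which the first $k$ digits are constant have length at most $b^{-k}$. An interval of length $b^{-k}$ meets at most $k+1$ of them. Indeed, when its image is cut at a discontinuity, the right-hand piece restarts at $0$ and is too short to be cut again during the first $k$ steps. The entropy of the first $k$ digits therefore differs by $O(\log k)$ from the dyadic entropy at scale $b^{-k}$.
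\end{proof}

By (2), the phrase \textbf{zero entropy} has the same meaning for $T$ and $S$.

Let $\xi$ be a finitely supported probability on $\mathbb R$. Its \textbf{pair mass} at scale $r$ is
$$
\pi_r(\xi)\coloneqq\max\Prob(r\le|U-U'|<2r),
$$
where $(U,U')$ ranges over exchangeable pairs with marginals $\xi$.

\begin{lemma}\label{lem:entropy}
There are absolute constants such that, if $U$ has law $\xi$ and $t>0$, then
\begin{gather}
c\int_0^\infty\pi_r(\xi)\frac{dr}r\le H(\xi)\le C\int_0^\infty\pi_r(\xi)^{1/2}\frac{dr}r,\label{eq:entropy}\\
H(\lfloor U/t\rfloor)\le C+C\int_t^\infty\pi_r(\xi)^{1/2}\frac{dr}r.\label{eq:rounded}
\end{gather}
Moreover,
\begin{equation}\label{eq:convolution}
1-\pi_r(\xi_1*\cdots*\xi_k)\le\prod_{i=1}^k\bigl(1-\pi_r(\xi_i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be an independent standard Gaussian variable. The identity of Guo, Shamai and Verd\'u \cite{GSV} for discrete variables reads
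$$
H(\xi)=\int_0^\infty V(s)\frac{ds}s,\qquad V(s)\coloneqq s^{-2}\,\E\Var(U\mid U+sN).
$$
Take an optimal pair for $\pi_s(\xi)$, independent of $N$, and condition also on the set $\{U,U'\}$. This can only lower the mean conditional variance. With probability $\pi_s(\xi)$, the variable $U$ becomes uniform on two points at distance between $s$ and $2s$. Thus $V(s)\ge c\pi_s(\xi)$, which is the lower bound in \eqref{eq:entropy}.

For the upper bound, let $U'$ be a conditionally independent copy of $U$ given $U+sN$. The pair is exchangeable, and $(U-U')/s$ is a difference of two standard Gaussians. Hence
$$
\Prob(r\le|U-U'|<2r)\le\min\{\pi_r(\xi),4e^{-r^2/8s^2}\}\le2\pi_r(\xi)^{1/2}e^{-r^2/16s^2}.
$$
We also have
$$
V(s)=\frac{\E(U-U')^2}{2s^2}=\frac43\int_0^\infty\frac{r^2}{s^2}\,\Prob(r\le|U-U'|<2r)\frac{dr}r.
$$
Integrating against $ds/s$ gives the upper bound.

Let $\xi'$ be the law of $t\lfloor U/t\rfloor$. Then $\pi_r(\xi')=0$ for $r\le t/2$. An exchangeable pair for $\xi'$ lifts to one for $\xi$, and the distance changes by less than $t$. So $\pi_r(\xi')\le\pi_{r/2}(\xi)+\pi_r(\xi)+\pi_{2r}(\xi)$ for $r\ge2t$, and \eqref{eq:rounded} follows from \eqref{eq:entropy}.

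For \eqref{eq:convolution}, take independent optimal pairs $(U_i,U_i')$. In the sum $\sum U_i$, replace $U_i$ by $U_i'$ at the first index, if any, with $r\le|U_i-U_i'|<2r$. Swapping that pair preserves the joint law and the index, so the two sums form an exchangeable pair.
\end{proof}

\section{Nearby images of one point}\label{sec:pairs}

From here to the end of Section~\ref{sec:nonexpanding}, $\mu$ is a singular probability invariant under $T$ and $S$, with $\mu(\{0\})=0$. In particular $M>0$. We show that two words of nearly equal slope seldom send a point to images at a prescribed small distance. The estimate is uniform in the lengths of the words.

\begin{proposition}\label{prop:pairs}
For every $\eta>0$ there are $r_0>0$ and $\eps\in(0,1/2)$ with the following property. Let $x$ have law $\mu$, and let $F,G$ be random words with $|\log(F'/G')|\le\eps$. Suppose that each of $F$ and $G$ is independent of $x$; the pair $(F,G)$ may depend on $x$. Then
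$$
\Prob(r\le|Fx-Gx|<2r)\le\eta\qquad(0<r\le r_0).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: barycentres of windows.} Let $R>0$. If $\mu$ restricted to $[y,y+R]$ has barycentre $z$, put $g_R(y)\coloneqq(z-y)/R\in[0,1]$. Put $g_R(y)\coloneqq0$ if the window is null. Let $Z$ be uniform on $[0,1]$ and independent of all other variables. The variable $Y\coloneqq x-RZ$ has density $\mu([y,y+R])/R$, and $\E(Z\mid Y)=g_R(Y)$. Define
$$
\Gamma_R(x)\coloneqq g_R(x-RZ),\qquad Q(R)\coloneqq\E\bigl(Z-\Gamma_R(x)\bigr)^2.
$$
For $0<t\le R$, define
$$
N_t(y)\coloneqq[y-t,y+t]\cup[y+R-t,y+R+t],\qquad k_t(y)\coloneqq\frac{\mu(N_t(y))}{\mu([y,y+R])}.
$$
Suppose that $k_t(y)\le1/2$, and move each endpoint of the window by at most $t$. The mass gained or lost lies in $N_t(y)$, within $2R$ of the barycentre, and at least half the original mass remains. So
\begin{equation}\label{eq:bary}
\text{the barycentre moves by at most }4Rk_t(y).
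\end{equation}
For every Borel set $A$, the formula for the density of $Y$ gives
\begin{equation}\label{eq:edge}
\E\frac{\mu(N_t(Y)\cap A)}{\mu([Y,Y+R])}\le\frac1R\int\mu(N_t(y)\cap A)\dd y\le\frac{4t}R\mu(A).
\end{equation}
Take $t=2\eps R$ and $A=X$. Then \eqref{eq:bary} and \eqref{eq:edge} give
\begin{equation}\label{eq:continuity}
\E\sup_{|\log(R'/R)|\le\eps}|\Gamma_{R'}(x)-\Gamma_R(x)|\le C\eps
\end{equation}
with an absolute constant. In particular, $Q$ is a Lipschitz function of $\log R$.

\emph{Step 2: words transport barycentres.} Fix a word $F$ and $R\le1$. Extend $F$ to negative $y$ by $Fy\coloneqq F'y$, and put $Y_0\coloneqq x-RZ/F'$. We have $FY_0=Fx-RZ$ when $Fx\ge R$, by Lemma~\ref{lem:left}. The same holds when $x<R/F'$, since then all digits vanish. The remaining event has probability
$$
\delta\coloneqq\mu([0,R))-\mu([0,R/F')).
$$
Since $g_R(FY_0)$ is a function of $Y_0$, orthogonality gives
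$$
\E\bigl(Z-g_R(FY_0)\bigr)^2=Q(R/F')+\E\bigl(\Gamma_{R/F'}(x)-g_R(FY_0)\bigr)^2.
$$
Replace $g_R(FY_0)$ by $\Gamma_R(Fx)$ on both sides. Each side changes by at most $\delta$, and the left side becomes $Q(R)$. With $\Phi(R)\coloneqq Q(R)+2\mu([0,R))$, we obtain
\begin{equation}\label{eq:transport}
\E\bigl(\Gamma_R(Fx)-\Gamma_{R/F'}(x)\bigr)^2\le\Phi(R)-\Phi(R/F').
\end{equation}

It follows that $\Phi(R\beta^{-k})$ decreases to a limit $\Lambda(R)$, and $\Lambda(R/\beta)=\Lambda(R)$. Since $Q$ is Lipschitz in $\log R$ and $\mu(\{0\})=0$, the function $\Lambda$ is continuous and
$$
\Delta(R)\coloneqq\Phi(R)-\Lambda(R)\longrightarrow0\qquad(R\to0).
$$
Also $\Lambda(R/\gamma)\le\Lambda(R)$ by \eqref{eq:transport}. Both sides have the same integral over a period of $\log R$, so they are equal. Hence $\Phi(R/F')\ge\Lambda(R/F')=\Lambda(R)$, and the right side of \eqref{eq:transport} is at most $\Delta(R)$ for every word.

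Now let $F$ and $G$ be as in the statement. Apply this bound conditionally on $F$ and then conditionally on $G$, and apply \eqref{eq:continuity} conditionally on $F$. We get
\begin{equation}\label{eq:same}
\E|\Gamma_R(Fx)-\Gamma_R(Gx)|\le2\Delta(R)^{1/2}+C\eps.
\end{equation}

\emph{Step 3: singularity holds uniformly at small scales.} Choose a compact null set $K\subset(0,1)$ with $\mu(K)\ge1-\eta$, and let $\delta_1\coloneqq\min K$. For $R<\delta_1$, choose $k\ge0$ with $\delta_1/\beta<R\beta^k\le\delta_1$, and put $A\coloneqq T^{-k}K$. Then $\mu(A)\ge1-\eta$. By Lemma~\ref{lem:left}, the part of $A$ in any interval of length $R$ lies in a translate of $\beta^{-k}K$.

Let $L\ge1$, and let $K_L$ be the closed $1/L$-neighbourhood of $K$. In any interval of length $R$, the points within $R/L$ of $A$ have total length at most $3\beta R\lambda(K_L)/\delta_1$. Fix $L$ so large that this is at most $\eta R$. The choice does not depend on $R$.

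\emph{Step 4: conclusion.} Let $r$ be small, and put $R\coloneqq2Lr$ and $Y\coloneqq Fx-RZ$. Given $Fx$, each of $Y$ and $Y+R$ is uniform on an interval of length $R$. By Step~3, the set $N_{2r}(Y)$ meets $A$ with probability at most $2\eta$. Apply \eqref{eq:edge} to $X\setminus A$ and use Markov's inequality. This gives
$$
\Prob\bigl(k_{2r}(Y)>r/(8R)\bigr)\le2\eta+64\eta.
$$
Suppose that $k_{2r}(Y)\le r/(8R)$ and that $s\coloneqq Gx-Fx$ satisfies $r\le|s|<2r$. Translating the window by $s$ moves its barycentre by at most $r/2$, by \eqref{eq:bary}. Therefore
$$
|\Gamma_R(Gx)-\Gamma_R(Fx)|=|g_R(Y+s)-g_R(Y)|\ge\frac r{2R}=\frac1{4L}.
$$
By \eqref{eq:same}, the probability in the statement is at most $66\eta+4L(2\Delta(R)^{1/2}+C\eps)$. This is at most $67\eta$ for small $r$ and $\eps$. Replacing $\eta$ by $\eta/67$ completes the proof.
\end{proof}

We use the proposition through entropy. Let $F$ be a random word with finitely many values, independent of $x$. Let $\xi_x$ be the law of $Fx$ for fixed $x$, and put
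$$
\alpha_F(r)\coloneqq\int\pi_r(\xi_x)\dd\mu(x).
$$
This vanishes for $r\ge1$. An optimal pair for $\xi_x$ comes from a symmetric coupling of two copies of $F$. The coupling can be chosen to depend only on which pairs of words give a distance in $[r,2r)$, so it is measurable in $x$. Proposition~\ref{prop:pairs} therefore gives
\begin{equation}\label{eq:alpha}
\alpha_F(r)\le\eta\qquad(r\le r_0)
\end{equation}
whenever the slopes of the values of $F$ agree up to a factor $e^\eps$. Lemma~\ref{lem:entropy} and Jensen's inequality give
\begin{equation}\label{eq:upper}
H(Fx\mid x)\le C\int_0^1\alpha_F(r)^{1/2}\frac{dr}r.
\end{equation}

Our lower bounds for this entropy all come from the next observation.

\begin{lemma}\label{lem:decode}
Let $F=G_{N,\omega_N}\circ\cdots\circ G_{1,\omega_1}$, where the $G_{i,j}$ are words and the $\omega_i$ are independent fair bits. Let $A_1,\ldots,A_N$ be Borel sets. Suppose that two bit sequences give different values of $Fx$ whenever they first differ at place $i$ and their common initial part sends $x$ into $A_i$. Then
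$$
H(Fx\mid x)\ge\log2\sum_{i=1}^N\mu(A_i).
$$
\end{lemma}

\begin{proof}
By the chain rule, $H(Fx\mid x)=\sum_iI(\omega_i;Fx\mid x,\omega_1,\ldots,\omega_{i-1})$. The initial part sends $x$ into $A_i$ with probability $\mu(A_i)$. On that event, $Fx$ determines $\omega_i$ once $x$ and the earlier bits are known.
\end{proof}

\section{Expanding conjugates}\label{sec:expanding}

We first show that the digits in the two bases describe the same point in every completion where a base is expanding.

\begin{proposition}\label{prop:coordinate}
Let $|\cdot|_v$ be an absolute value on $\K$ with completion $\K_v$, and suppose that $\max\{|\beta|_v,|\gamma|_v\}>1$. There is a bounded Borel function $\psi_v:X\to\K_v$ such that
\begin{equation}\label{eq:coordinate}
\psi_v\circ T=\beta\psi_v-d,\qquad\psi_v\circ S=\gamma\psi_v-e\qquad\mu\text{-almost everywhere}.
\end{equation}
If the absolute value is nonarchimedean, then $|\psi_v|_v<1$.
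\end{proposition}

\begin{proof}
The order of the bases plays no role here, so assume that $|\beta|_v>1$. The series
$$
\psi_v\coloneqq\sum_{i\ge1}\beta^{-i}\,d\circ T^{i-1}
$$
converges uniformly in $\K_v$. It satisfies the first equation and the stated bounds. Put $f\coloneqq\psi_v\circ S-\gamma\psi_v+e$. Suppose that $A\coloneqq\{|f|_v\ge\tau\}$ has positive measure for some $\tau>0$.

Consider $G_0\coloneqq S\circ T^k$ and $G_1\coloneqq T^k\circ S$, which have the same slope $g\coloneqq\beta^k\gamma$. In $\K_v$ we have, uniformly in $x$ and $k$,
$$
\frac{D_{G_0}}g=\psi_v+O(|\beta|_v^{-k}),\qquad\frac{D_{G_1}}g=\frac{e+\psi_v\circ S}\gamma+O(|\beta|_v^{-k}).
$$
Both expressions are bounded, and their difference is $f/\gamma+O(|\beta|_v^{-k})$. Let $F\coloneqq G_{\omega_N}\circ\cdots\circ G_{\omega_1}$ with independent fair bits, and let $x_i$ be the image of $x$ after $i$ factors. Then
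\begin{equation}\label{eq:sum}
D_F(x)=\sum_{i=1}^Ng^{N-i}D_{G_{\omega_i}}(x_{i-1}).
\end{equation}
If two sequences first differ at place $i$, their values of $D_F(x)$ differ by
$$
g^{N-i+1}\bigl(\pm f(x_{i-1})/\gamma+O(|\beta|_v^{-k})\bigr).
$$
Fix $k$ so large that this is nonzero whenever $x_{i-1}\in A$. Lemma~\ref{lem:decode} gives
\begin{equation}\label{eq:linear}
H(Fx\mid x)\ge N\mu(A)\log2.
\end{equation}

We now prove that the left side is $o(N)$. Choose $\ell$ independent points $y_1,\ldots,y_\ell$ with law $\mu$, and let $\Xi\coloneqq\xi_{y_1}*\cdots*\xi_{y_\ell}$. If $D_{G_0}$ and $D_{G_1}$ take $u$ values in all, then \eqref{eq:sum} shows that $\Xi$ has at most $(\ell+1)^{uN}$ atoms. By \eqref{eq:convolution}, we have $\E\pi_r(\Xi)\ge1-(1-1/\ell)^\ell\ge1/2$ whenever $\alpha_F(r)\ge1/\ell$. The lower bound in \eqref{eq:entropy} therefore gives
$$
\int_0^1\ind_{\{\alpha_F(r)\ge1/\ell\}}\frac{dr}r\le CN\log(\ell+1).
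$$
Given $J\ge1$, use \eqref{eq:alpha} to choose $r_0<1$, independent of $N$, with $\alpha_F(r)<4^{-J}$ for $r\le r_0$. For these $r$,
$$
\alpha_F(r)^{1/2}\le\sum_{j>J}2^{1-j}\ind_{\{\alpha_F(r)\ge4^{-j}\}}.
$$
By \eqref{eq:upper},
$$
H(Fx\mid x)\le C\log(1/r_0)+CN\sum_{j>J}j2^{-j}.
$$
Letting $N\to\infty$ and then $J\to\infty$ contradicts \eqref{eq:linear}. Thus $f=0$ almost everywhere.
\end{proof}

A bounded coordinate for a conjugation leaves only fixed points, whatever the modulus of the conjugates.

\begin{lemma}\label{lem:convex}
Let $\sigma$ be a conjugation. Suppose that a bounded Borel function $\psi:X\to\mathbb C$ satisfies
$$
\psi\circ T=\sigma(\beta)\psi-d,\qquad\psi\circ S=\sigma(\gamma)\psi-e\qquad\mu\text{-almost everywhere}.
$$
Then $\mu$ is carried by $\Fix(\beta,\gamma)$.
\end{lemma}

\begin{proof}
Integrate both equations and use \eqref{eq:means}. Since $M>0$, we get
$$
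\sigma(\gamma)-1=a(\sigma(\beta)-1).
$$
In particular $\sigma(\beta)\ne\beta$, since otherwise $\sigma$ would fix both bases. Put
$$
y\coloneqq\psi-x,\qquad f\coloneqq(\sigma(\beta)-1)\psi-(\beta-1)x.
$$
Then $y\circ T=y+f$ and $y\circ S=y+af$. By invariance, the quadratic polynomial $t\mapsto\|y+tf\|_{L^2(\mu)}^2$ takes the same value at $0$, $1$ and $a$. Hence $f=0$ almost everywhere. This shows that $y$ is invariant under both maps, and that
$$
y=\frac{\beta-\sigma(\beta)}{\sigma(\beta)-1}\,x.
$$
The coefficient is nonzero, so $Tx=Sx=x$ almost everywhere.
\end{proof}

\begin{corollary}\label{cor:expanding}
If some conjugation satisfies $\max\{|\sigma(\beta)|,|\sigma(\gamma)|\}>1$, then $\mu$ is carried by $\Fix(\beta,\gamma)$. This applies whenever one of the bases is transcendental.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:coordinate} to the absolute value $|\sigma(\cdot)|$, and then apply Lemma~\ref{lem:convex}. A transcendental base can be sent to any other transcendental number greater than one, and this embedding extends to $\K$.
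\end{proof}

The nonarchimedean case of Proposition~\ref{prop:coordinate} controls denominators. It allows us to treat bases that are not algebraic integers.

\begin{lemma}\label{lem:integral}
Suppose that $\K$ is a number field, with ring of integers $\mathcal O$. There are a set $X_0$ of full measure, mapped into itself by $T$ and $S$, and an equivalence relation $\approx$ on $X_0$ with these properties:
\begin{enumerate}
\item $x\approx x'$ implies $x-x'\in\mathcal O$;
\item $x\approx x'$ implies $Fx\approx Fx'$ for every word $F$;
\item $Fx\approx Gx$ whenever $x\in X_0$ and $F'=G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the finite set of nonarchimedean places with $\max\{|\beta|_v,|\gamma|_v\}>1$. Let $X_0$ be the set of points along whose whole forward orbit \eqref{eq:coordinate} holds for all $v\in V$. On $X_0$ we have $\psi_v\circ F=F'\psi_v-D_F$ for every word. Write $x\approx x'$ if $x-x'\in\mathbb Z[\beta,\gamma]$ and
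$$
x-x'=\psi_v(x)-\psi_v(x')\quad\text{in }\K_v\text{ for all }v\in V.
$$
Properties (2) and (3) follow from the formula for $\psi_v\circ F$. The difference $x-x'$ is integral at places in $V$ because $|\psi_v|_v<1$. It is integral at the other nonarchimedean places because $\beta$ and $\gamma$ are. This gives (1).
\end{proof}

\section{Neutral and contracting conjugates}\label{sec:nonexpanding}

In this section $\K\ne\mathbb Q$ is a number field, and
\begin{equation}\label{eq:disc}
|\sigma(\beta)|\le1\quad\text{and}\quad|\sigma(\gamma)|\le1\qquad\text{for every conjugation }\sigma.
\end{equation}
Put $F_0\coloneqq S\circ T$, $F_1\coloneqq T\circ S$ and $\rho\coloneqq\beta\gamma$. Then
$$
F_1x-F_0x=\gamma d(x)+e(Tx)-\beta e(x)-d(Sx).
$$
By \eqref{eq:means}, the \textbf{drift} of this difference under a conjugation is
\begin{equation}\label{eq:drift}
\kappa_\sigma\coloneqq\int\sigma(F_1x-F_0x)\dd\mu=(\beta-1)M\bigl(\sigma(\gamma)-1-a(\sigma(\beta)-1)\bigr).
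\end{equation}
It vanishes exactly when $\sigma(a)=a$.

We begin with conjugates on the unit circle. This case includes the powers of a Salem number.

\begin{proposition}\label{prop:neutral}
Assume \eqref{eq:disc}. If $|\sigma(\rho)|=1$ for some conjugation $\sigma$, then no measure $\mu$ as in Section~\ref{sec:pairs} exists.
\end{proposition}

\begin{proof}
Both $\sigma(\beta)$ and $\sigma(\gamma)$ lie on the unit circle. If $\kappa_\sigma=0$, then $\sigma(\beta)$ is a proper convex combination of $1$ and $\sigma(\gamma)$, which forces $\sigma(\gamma)=1$. Thus $\kappa_\sigma\ne0$. The number $\zeta\coloneqq\sigma(\rho)$ is not a root of unity, so $\sum_{i=0}^{\ell-1}\max\{\operatorname{Re}\zeta^i,0\}\ge c\ell$ for all $\ell\ge1$.

Let $G_\ell\coloneqq F_{\omega_\ell}\circ\cdots\circ F_{\omega_1}$, where $\omega_i=1$ exactly when $\operatorname{Re}\zeta^{\ell-i}>0$. Every intermediate image of $\mu$ is $\mu$, so
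$$
\int\sigma(G_\ell x-F_0^\ell x)\dd\mu=\kappa_\sigma\sum_{i:\,\omega_i=1}\zeta^{\ell-i}.
$$
The right side has modulus at least $c\ell$. On the other hand, \eqref{eq:disc} gives
\begin{equation}\label{eq:lineargrowth}
|\sigma'(D_G)|\le C\ell
\end{equation}
for every conjugation $\sigma'$ and every composition $G$ of $\ell$ factors from $\{F_0,F_1\}$. Hence there is $c_1>0$ such that, for every $\ell$, the set
$$
A_\ell\coloneqq\{x:|\sigma(G_\ell x-F_0^\ell x)|\ge c_1\ell\}
$$
has measure at least $c_1$.

Fix a large integer $L$. Build a random word $F$ in $J$ stages, of lengths $L^J,L^{J-1},\ldots,L$ in this order. At the stage of length $\ell$, apply $G_\ell$ or $F_0^\ell$ according to a fair bit. Suppose that two choices first differ at the stage of length $\ell=L^j$, and that this stage starts in $A_\ell$. The later stages multiply the $\sigma$-image of the difference by a number of modulus one, and add at most $2C\sum_{i<j}L^i$. For large $L$ this is less than $c_1L^j$, so the final points differ. Lemma~\ref{lem:decode} gives
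$$
H(Fx\mid x)\ge c_1J\log2.
$$

By Lemma~\ref{lem:integral}, for almost every $x$ the difference of two values of $Fx$ is an algebraic integer. Its other conjugates are at most $CL^J$ in modulus, by \eqref{eq:lineargrowth}. A nonzero algebraic integer has norm of modulus at least one, so $\alpha_F(r)=0$ for $r<e^{-CJ}$. Now \eqref{eq:alpha} and \eqref{eq:upper} give
$$
H(Fx\mid x)\le C\log(1/r_0)+C\eta^{1/2}J.
$$
For small $\eta$ and large $J$, the two bounds contradict each other.
\end{proof}

For the rest of the section, assume also that
\begin{equation}\label{eq:contracting}
\chi\coloneqq\max_\sigma|\sigma(\rho)|<1.
\end{equation}
Call a conjugation \textbf{dominant} if it attains this maximum. The functions $\sigma(D_{F_0^k})$ are now bounded uniformly in $k$.

\begin{proposition}\label{prop:contracting}
Assume \eqref{eq:disc} and \eqref{eq:contracting}. If $\sigma(a)\ne a$ for some dominant conjugation $\sigma$, then no measure $\mu$ as in Section~\ref{sec:pairs} exists.
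\end{proposition}

\begin{proof}
Write $\K\otimes\mathbb R=\mathbb R\times W$, where the first factor is the given real embedding. Let $\iota:\K\to W$ be the second component. The elements $(t,\iota t)$ with $t\in\mathcal O$ form a lattice, and the quotient is a torus $\mathbb T$. Let $\Pi$ be the projection of $W$ onto the dominant coordinates.

\emph{Step 1: a chain with a drift.} Both marginals of $(F_0x,F_1x)$ equal $\mu$. There is therefore a stationary Markov chain $(z_j)_{j\ge0}$ for which $(z_0,z_1)$ has the law of this pair. Its increments take finitely many values, and $z_j\approx z_0$ almost surely. By the ergodic theorem, $\iota(z_j-z_0)/j$ converges almost surely. Let $\tau$ be the image of the limit under $\Pi$. The mean of its $\sigma$-coordinate is $\kappa_\sigma\ne0$, so
$$
\Prob(\tau=0)<1.
$$

\emph{Step 2: renormalization.} Choose a sequence $k\to\infty$ along which $(\sigma'(\rho)/\chi)^k\to1$ for all dominant $\sigma'$. Along it, multiplication by $\chi^{-k}\rho^k$ on $W$ converges to $\Pi$. For $s\ge0$ put
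$$
y_k(s)\coloneqq F_0^k\bigl(z_{\lfloor s\chi^{-k}\rfloor}\bigr).
$$
Each $y_k(s)$ has law $\mu$, and $y_k(s)-y_k(0)\in\mathcal O$ by Lemma~\ref{lem:integral}. For fixed $s>0$, almost surely,
$$
\iota\bigl(\rho^k(z_{\lfloor s\chi^{-k}\rfloor}-z_0)\bigr)\longrightarrow s\tau.
$$
The digit terms are uniformly bounded in $W$. So there is a closed ball $\mathcal B\subset W$, independent of $s$, such that
\begin{equation}\label{eq:straight}
\Prob\bigl(\iota(y_k(s)-y_k(0))-s\tau\in\mathcal B\bigr)\longrightarrow1.
\end{equation}

\emph{Step 3: the linear flow avoids null sets.} Let $K\subset X$ be a compact null set, and let $\Omega$ be the image of $K\times\mathcal B$ in $\mathbb T$. For $w\in W$ and $L>0$ define
$$
u_L(w)\coloneqq\sup_{p\in\mathbb T}\frac1L\int_0^L\ind_\Omega\bigl(p-(0,sw)\bigr)\dd s.
$$
We claim that $u_L(w)\to0$ as $L\to\infty$ whenever $w\ne0$.

The closure of the line $\mathbb R(0,w)$ in $\mathbb T$ is a nontrivial subtorus $\mathbb H$. Its Lie algebra contains a nonzero lattice vector, and such a vector has nonzero first coordinate. Since $K$ is null, $\Omega$ has Haar measure zero in every coset of $\mathbb H$. Every $\mathbb H$-invariant probability therefore vanishes on $\Omega$. Any weak limit of the orbit measures in the definition of $u_L(w)$ is $\mathbb H$-invariant, and $\Omega$ is closed. This proves the claim.

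\emph{Step 4: conclusion.} Suppose that $y_k(s)\in K$ and that the event in \eqref{eq:straight} holds. Adding the lattice vector of $y_k(s)-y_k(0)$ shows that $(y_k(0),-s\tau)$ projects into $\Omega$. Average over $s\in[0,L]$ and let $k\to\infty$. We obtain
$$
\mu(K)\le\E u_L(\tau).
$$
Letting $L\to\infty$ gives $\mu(K)\le\Prob(\tau=0)<1$. This bound holds for every compact null set, which contradicts singularity.
\end{proof}

When the drift vanishes we can still treat measures of zero entropy.

\begin{proposition}\label{prop:zero}
Assume \eqref{eq:disc} and \eqref{eq:contracting}. If $\mu$ has zero entropy, then it is carried by $\Fix(\beta,\gamma)$.
\end{proposition}

\begin{proof}
The digit partitions are one-sided generators of zero entropy. Hence $T$, $S$ and $F_0$ are invertible modulo null sets. Fix a conjugation $\sigma$, put $\zeta\coloneqq\sigma(\rho)$, and define
$$
\psi\coloneqq-\sum_{i\ge1}\zeta^{i-1}\,\sigma(D_{F_0})\circ F_0^{-i}.
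$$
Choose a bounded Borel version. It satisfies $\psi\circ F_0=\zeta\psi-\sigma(D_{F_0})$ almost everywhere. For $x-x'\in\K$ put
$$
\mathfrak c(x,x')\coloneqq\sigma(x-x')-\psi(x)+\psi(x').
$$
Then $\mathfrak c(F_0x,F_0x')=\zeta\mathfrak c(x,x')$ for $x,x'$ in a set of full measure.

Let $G$ be $T$ or $S$, and put $f\coloneqq\psi\circ G-\sigma(G')\psi+D_G$. Expanding both compositions gives
$$
\mathfrak c_0(x)\coloneqq\mathfrak c(GF_0x,F_0Gx)=\zeta f(x)-f(F_0x).
$$
Consider the pairs $(F_0^kGF_0x,\,F_0^kF_0Gx)$ for $k\ge0$. Their differences are algebraic integers by Lemma~\ref{lem:integral}, and all their conjugates are bounded uniformly in $k$. They thus lie in one finite set $\mathcal F$. The first point of each pair has law $\mu$. So the law of each pair is dominated by the finite measure
$$
\tilde\mu\coloneqq\sum_{t\in\mathcal F}\bigl(y\mapsto(y,y-t)\bigr)_*\mu,
$$
restricted to $X\times X$. The value of $\mathfrak c$ on the $k$th pair is $\zeta^k\mathfrak c_0(x)$.

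Suppose that $\eta\le|\mathfrak c_0|\le1/\eta$ on a set of measure at least $\eta>0$. Then each set $\{\eta|\zeta|^k\le|\mathfrak c|\le|\zeta|^k/\eta\}$ has $\tilde\mu$-measure at least $\eta$. Infinitely many of these sets are pairwise disjoint, which is impossible. Hence $\mathfrak c_0=0$ almost everywhere, that is, $f\circ F_0=\zeta f$. Since $|\zeta|<1$ and $F_0$ preserves $\mu$, we get $f=0$. This holds for both choices of $G$, so Lemma~\ref{lem:convex} applies.
\end{proof}

\section{The classifications}\label{sec:proofs}

In each proof below we remove the atom at $0$ from the singular measure and normalize what remains, if anything does. The results of the preceding sections then apply.

\begin{proof}[Proof of Theorem~\ref{thm:dependent}]
Since $m$ and $n$ are coprime, $\K=\mathbb Q(\theta)$. If $\theta$ is transcendental, or has another conjugate outside the closed unit disc, apply Corollary~\ref{cor:expanding}. Otherwise \eqref{eq:disc} holds. If a conjugate lies on the unit circle, apply Proposition~\ref{prop:neutral}.

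In the remaining case \eqref{eq:contracting} holds. The dominant conjugations send $\theta$ to the other conjugates of largest modulus. The pair is not exceptional, so one of them violates \eqref{eq:exceptional}. For this conjugation $\sigma(a)\ne a$, and Proposition~\ref{prop:contracting} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
The singular part is described by Theorem~\ref{thm: dependent}\ignorespaces%
.
If the absolutely continuous part is nonzero, then $\nu_\beta=\nu_\gamma$ by uniqueness. The measure $\nu_b$ equals $\lambda$ exactly when $b$ is an integer, since for other $b$ the density of $(T_b)_*\lambda$ is not constant. One of the bases is irrational, so neither is an integer, and \eqref{eq:classical} applies. Conversely, all the listed measures are invariant.
\end{proof}

The following lemma shows how restrictive the exceptional condition is.

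\begin{lemma}\label{lem:few}
Let $\theta>1$ and $0<|z|<1$. Equation \eqref{eq:exceptional} has no solution with $1=m<n$, and only finitely many with $1\le m<n$. Moreover, the quotient $(z^k-1)/(\theta^k-1)$ takes each value for at most two positive integers $k$.
\end{lemma}

\begin{proof}
For $m=1$, the left side of \eqref{eq:exceptional} has modulus less than $n$, and the right side exceeds $n$. In general the equation implies
$$
\theta\le\theta^{n-m}<\frac{1+|z|^m}{1-|z|^m},
$$
which bounds first $m$ and then $n-m$.

Suppose that the quotient equals $w$ for three values of $k$. Put $s\coloneqq-2\log|z|/\log\theta>0$. Then
$$
u^{-s}=|1+w(u-1)|^2
$$
holds at $u=1$ and at three points $u=\theta^k$. The right side is a polynomial of degree at most two, so the difference of the two sides has nonvanishing third derivative on $(0,\infty)$. By Rolle's theorem it cannot have four zeros there.
\end{proof}

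\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $\beta$ be irrational. By Lemma~\ref{lem:few} the pair is not exceptional, so Corollary~\ref{cor:classification} applies. If $\beta\in\exc$, then $\beta^n\ge\beta^2\ge\beta+1$, with equality throughout only for $(\beta,n)=(\varphi,2)$. This proves (1).

For (2), note that $T_\beta^nx=T_{\beta^n}x$ exactly when $\sum_{i=1}^nd_i(x)\beta^{n-i}$ is an integer. Every $T_\beta$-invariant probability on $Y_{\beta,n}$ is therefore common. If $\beta$ is an integer, then $Y_{\beta,n}=X$ and we are done. Otherwise $\beta^n$ is not an integer and $\beta\notin\exc$, so every common invariant measure is singular by \eqref{eq:classical}. Lemma~\ref{lem:integral} with $\K=\mathbb Q$ shows that $T_\beta^nx-T_{\beta^n}x$ is an integer almost everywhere. It lies in $(-1,1)$, so it is zero. By invariance, the measure is carried by $Y_{\beta,n}$.
\end{proof}

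Theorem~\ref{thm:three} needs two more facts. The first has no exceptional case.

\begin{proposition}\label{prop:zeroall}
Let $\beta<\gamma$ be bases that are not both rational. Every singular common invariant probability of zero entropy is carried by $\Fix(\beta,\gamma)$.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:expanding} if its hypothesis holds. Otherwise $\K\ne\mathbb Q$ is a number field satisfying \eqref{eq:disc}, and either Proposition~\ref{prop:neutral} or Proposition~\ref{prop:zero} applies.
\end{proof}

The second is a statement of Rudolph--Johnson type. For a Pisot base it follows from \cite[Corollary~1.11]{HS}. We deduce the general case from Proposition~\ref{prop:pairs}.

\begin{proposition}\label{prop:independent}
If $\beta$ and $\gamma$ are multiplicatively independent, then every singular common invariant probability has zero entropy.
\end{proposition}

\begin{proof}
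We may assume that $\mu(\{0\})=0$. Suppose that the entropy is positive. Let $x,x'$ have law $\mu$ and be conditionally independent in a common cell of $\mathcal D_k$. If $\Prob(|x-x'|\ge2^{-k-\ell})\to0$ as $k\to\infty$, then
$$
H(\mu,\mathcal D_{k+\ell})-H(\mu,\mathcal D_k)\le\log3+o(1).
$$
By Lemma~\ref{lem:left}, this cannot hold for every $\ell$. So there are $c_0,C_0>0$ such that, for arbitrarily small $t$, some coupling of $\mu$ with itself satisfies
$$
\Prob(t\le|x-x'|\le C_0t)\ge c_0.
$$

Let $\eta>0$, and take $r_0<1$ and $\eps$ from Proposition~\ref{prop:pairs}. Fix $\delta>0$ with $\mu([0,2C_0\delta))\le c_0/4$. Given $N$, put $r\coloneqq\eps\delta/(2N)$. By independence of the bases, the ratios of consecutive numbers in the set $\{\beta^i\gamma^j:i,j\ge0\}$ tend to one. For small $t$ we can therefore choose $N$ words for which the numbers $F't$ lie in $[\delta,(1+\eps)\delta]$ and are at least $r$ apart. Let $F$ be uniform among these words and independent of $(x,x')$.

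With probability at least $c_0/2$, we have $t\le|x-x'|\le C_0t$ and both $Fx$ and $Fx'$ are at least $2C_0\delta$. On this event $Fx-Fx'=F'(x-x')$, by Lemma~\ref{lem:left}. Given $x$ and $x'$, the integers $\lfloor Fx/r\rfloor$ and $\lfloor Fx'/r\rfloor$ then leave at most three possibilities for $F$. Consequently
$$
2H(\lfloor Fx/r\rfloor\mid x)\ge\frac{c_0}2\log N-\log6.
$$
On the other hand, \eqref{eq:rounded} and \eqref{eq:alpha} give
$$
H(\lfloor Fx/r\rfloor\mid x)\le C+C\log(1/r_0)+C\eta^{1/2}\log(1/r),
$$
with an absolute constant $C$. For small $\eta$ and large $N$, these bounds are incompatible.
\end{proof}

Propositions~\ref{prop:zeroall} and~\ref{prop:independent} extend Theorem~\ref{thm:dependent}, and with it Corollary~\ref{cor:classification}, to independent bases that are not both rational.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix an irrational $\beta_0\in B$ and let $\mu\in\common(B)$. If $\mu$ had an absolutely continuous part, all the measures $\nu_b$ with $b\in B$ would coincide. No base would be an integer, and any two would differ by one according to \eqref{eq:classical}. This is impossible for three bases, so $\mu$ is singular.

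It is enough to show that $\mu$ has zero entropy. Proposition~\ref{prop:zeroall} then applies to each pair containing $\beta_0$. If some base in $B$ is independent of $\beta_0$, use Proposition~\ref{prop:independent}. Otherwise choose three distinct bases, including $\beta_0$, and write them as $\theta^l,\theta^m,\theta^n$ with $\gcd(l,m,n)=1$. The number $\theta$ is irrational.

Suppose first that an embedding of $\mathbb Q(\theta)$ sends $\theta$ to some $z\ne\theta$ with $|z|>1$. This includes the transcendental case. The embedding moves one of the three bases. Corollary~\ref{cor:expanding}, applied to a pair containing that base, shows that $\mu$ is finitely supported.

Otherwise $\theta$ is algebraic and its other conjugates lie in the closed unit disc. Then no conjugation of $\mathbb Q(\theta)$ fixes a positive power of $\theta$, so each of the three bases generates this field. Let $z$ have the largest modulus among the other conjugates. If $|z|=1$, Proposition~\ref{prop:neutral} gives $\mu=\delta_0$. If $|z|<1$, Lemma~\ref{lem:few} shows that $(z^k-1)/(\theta^k-1)$ takes different values at two of the exponents $l,m,n$. Proposition~\ref{prop:contracting} applies to those two bases, and again $\mu=\delta_0$. In every case the entropy is zero.
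\end{proof}

\section{The exceptional pairs and further questions}\label{sec:scope}

\subsection{The excluded pairs}

Exceptional pairs exist. Let $k\ge1$ be an integer, and let $\theta>1$ solve $\theta^2=k(\theta+1)$. The other root is $-\theta/(\theta+1)\in(-1,0)$, and both roots satisfy
$$
z^3-1=(k+1)(z^2-1).
$$
Hence $(\theta^2,\theta^3)$ is exceptional. The case $k=1$ is the pair $(\varphi^2,\varphi^3)$.

For an exceptional pair the drift \eqref{eq:drift} vanishes in every dominant direction, whatever the measure. Step~1 of Proposition~\ref{prop:contracting} then gives no information. By Proposition~\ref{prop:zeroall}, a singular common invariant probability that is not carried by the fixed points must have positive entropy. This reverses the situation for independent integer bases, where the positive-entropy case is the one that is understood. By Theorem~\ref{thm:three}, such a measure cannot be invariant in any third base.

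\subsection{Further questions}

We close with two questions.

First, does some exceptional pair have a singular common invariant probability of positive entropy? The pair $(\varphi^2,\varphi^3)$ is the simplest test. A negative answer would complete the classification for all pairs with an irrational base.

Second, let $\beta$ be a Salem number, and apply $T_\beta$ or $T_{\beta^2}$ at each step by independent coin tosses. Is every nonatomic stationary probability absolutely continuous? The proof of Proposition~\ref{prop:neutral} chooses the maps according to the argument of a conjugate, so it uses invariance rather than stationarity.

\end{document}
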